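# A short proof that the Naisse–Vaz algebra is the Grassmannian quiver Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksimau and Stroppel realised the Naisse–Vaz extension of the KLR algebra as the equivariant Borel–Moore homology of a Grassmannian–Steinberg variety. We give a short proof, for all loop-free quivers and all fields at once. Closure under convolution becomes a block matrix identity, a floating dot becomes the class of a fixed point, and the basis theorem becomes the word property in type $B$.

## 1. Introduction

Varagnolo–Vasserot [VV] and Rouquier [R2] realised the KLR algebras of [KL, R1] as convolution algebras. Maksimau [M] treated positive characteristic. To categorify Verma modules, Naisse and Vaz [NV] enlarged the KLR algebra by odd "floating dots" to an algebra $\mathrm{ER}$. The main theorem of Maksimau and Stroppel [MS, §§11.2, 11.4] says that the homology $H^G_*(\mathcal Z)$ of their Grassmannian–Steinberg variety is a graded algebra isomorphic to $\mathrm{ER}$.

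To our knowledge theirs is the only proof. It uses the basis theorem and the faithful representation of [NV]. It recovers that representation geometrically by equivariant Schubert calculus, first for one vertex, then with colours, then with a twist. It then bounds the support of each basis element separately and compares graded dimensions. Positive characteristic is treated afterwards.

We keep three things from [MS]: localisation, their cells, and the final comparison of dimensions. The rest is replaced by three new steps.

1. We thicken $\mathcal Z$ to a closed set $Z$ with the same homology, cut out by two conditions that **do not involve the flags**. A block matrix calculation shows that $Z$ is closed under convolution.
2. We work directly with fixed points, where the floating dot is multiplication by a point class and its relations take three lines. No Schubert class is computed, and there is no separate one-vertex case.
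3. We treat the floating dot as the **extra Coxeter generator of type $B_n$**. This proves the basis theorem and faithfulness. The degree of a basis element and that of its cell are then the same sum.

No lemma of [MS] and no theorem of [NV] is used. The inputs are the formalism of Borel–Moore homology with localisation, the polynomial representation of the ordinary KLR algebra, and elementary Coxeter theory.

As printed, the statement in [MS] needs some repairs. In particular, $\mathcal Z$ need not be locally compact, so its homology has to be given a meaning, and two signs have to be adjusted. Section 7 lists the repairs. None restricts the quiver, the dimension vector or the field.

## 2. The statement

Fix a field $\Bbbk$ and a finite quiver without loops. Its vertices, also called colours, form a set $I$, which we order totally. Let $h_{ij}$ be the number of arrows $i\to j$, and put $m_{ij}=h_{ij}-\delta_{ij}$. Fix a dimension vector $(n_i)$ with sum $n\ge1$. The letters $\mathbf i,\mathbf j$ denote sequences in $I^n$ in which each $i$ occurs $n_i$ times.

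### The algebra

Put $Q_{ii}=0$, and $Q_{ij}(y,z)=(y-z)^{h_{ij}}(z-y)^{h_{ji}}$ for $i\neq j$. The KLR algebra is generated by the commutative algebra $\bigoplus_{\mathbf i}\Bbbk[X_1,\dots,X_n]1_{\mathbf i}$ and by $\tau_1,\dots,\tau_{n-1}$. With $f\in\Bbbk[X]$ and $Q=Q_{i_ri_{r+1}}$, its relations are

$$
\begin{gathered}
\tau_r1_{\mathbf i}=1_{s_r\mathbf i}\tau_r,\qquad
(\tau_rf-s_r(f)\tau_r)1_{\mathbf i}=\delta_{i_ri_{r+1}}\frac{f-s_r(f)}{X_r-X_{r+1}}1_{\mathbf i},\\
\tau_r^21_{\mathbf i}=Q(X_r,X_{r+1})1_{\mathbf i},\qquad \tau_r\tau_p=\tau_p\tau_r\quad(|r-p|>1),\\
(\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1})1_{\mathbf i}
=\delta_{i_ri_{r+2}}\frac{Q(X_r,X_{r+1})-Q(X_{r+2},X_{r+1})}{X_r-X_{r+2}}1_{\mathbf i}.
\end{gathered}
$$

The algebra $\mathrm{ER}$ has one more generator, the floating dot $\tau_0$, written $\Omega$ in [MS]. It commutes with all $1_{\mathbf i}$ and $X_r$, and with $\tau_r$ for $r\ge2$. It also satisfies

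$$\tau_0^2=0,\qquad \tau_0\tau_1\tau_0\tau_1+\tau_1\tau_0\tau_1\tau_0=0.\tag{1}$$

The grading is $\deg X_r=2$, $\deg\tau_r1_{\mathbf i}=2m_{i_ri_{r+1}}$ for $r\geq1$, and $\deg\tau_01_{\mathbf i}=2(n_{i_1}-1)$. This presentation is due to [NV]. For completeness, the appendix rederives its equivalence with the diagrammatic definition.

### The spaces

Let $V=\bigoplus V_i$ be an orthogonal sum of Hermitian spaces with $\dim V_i=n_i$. Let $U=\prod U(V_i)\subset G=\prod GL(V_i)$. All subspaces are $I$-graded. We write $p_W$ for the orthogonal projector onto $W$, and $W\ominus W'=W\cap W'^\perp$.

Let $\mathcal G$ be the variety of subspaces of $V$. Let $\mathcal F=\bigsqcup\mathcal F_{\mathbf i}$ be the variety of complete flags, where $F$ has type $\mathbf i$ if $F^r/F^{r-1}$ has colour $i_r$. Let $E=\bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j)$, with the Hermitian product $\langle\alpha,\beta\rangle=\sum_h\operatorname{tr}(\alpha_h^*\beta_h)$. Write $E(F)$ for the space of $\alpha\in E$ preserving $F$.

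For $x=(\alpha,\beta)\in E^2$, the *flip* is

$$\phi_Wx=\bigl(\alpha+p_W(\beta-\alpha),\ \beta+p_W(\alpha-\beta)\bigr).$$

It is an involution, and $\phi_{W\oplus W'}=\phi_W\phi_{W'}$ if $W\perp W'$. Put

$$Y=\{(x,F,W)\in E^2\times\mathcal F\times\mathcal G:\ \phi_Wx\in E(F)\oplus E\}.$$

Its components $Y_{\mathbf i,\mathbf k}$ are indexed by the type of $F$ and the dimension vector $\mathbf k$ of $W$. Let $Y_0$ be the part where $W=0$. The flip identifies $Y$ with $Y_0\times\mathcal G$, and this makes $Y$ a complex manifold. It is proper over $E^2$.

Following [MS], define three spaces:

- $\ddot Z=Y\times_{E^2}Y$, with points $(x,F,F',W,W')$;
- $\dot Z\subset\ddot Z$, the part where $W'=0$, with points $(x,F,F',W)$;
- the *Grassmannian–Steinberg variety* $\mathcal Z\subset\dot Z$, where $\alpha$ preserves $W\ominus(F^r\cap W)$ for $0\le r\le n$.

On the closed subset $\ddot Z_\supset\subset\ddot Z$ where $W\supset W'$, there is a map

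$$\pi:\ddot Z_\supset\to\dot Z,\qquad (x,F,F',W,W')\mapsto(\phi_{W'}x,F,F',W\ominus W').$$

It is a Grassmann bundle: the fibre over a point with subspace $W''$ consists of all $W'\perp W''$. On the component with $\dim W''=\mathbf k$ and $\dim W'=\mathbf l$, we orient the fibre by $(-1)^{\sum_{i<j}k_il_j}$ times its complex orientation.

### Homology

We use equivariant Borel–Moore homology over $\Bbbk$, with its long exact sequences, Poincaré duality and convolution $\star$ [CG, §§2.6–2.7]. As in [MS], "$G$-equivariant" means $U$-equivariant.

Fix a homogeneous orthonormal basis $e_1,\dots,e_n$ of $V$, with diagonal torus $T\subset U$. Let $K$ be the fraction field of $H_T^*(\mathrm{pt})=\Bbbk[t_1,\dots,t_n]$, and put $L(M)=H^T_*(M)\otimes_{\Bbbk[t]}K$.

The localisation theorem [AB] says that $L(M^T)\to L(M)$ is an isomorphism. For our spaces it holds over every field. Indeed, recording subspaces by their projectors embeds these spaces in a power of $\operatorname{End}V$. A non-fixed point has a nonzero off-diagonal entry, and $t_a-t_b$ acts by zero on the locus where a given $(a,b)$ entry is nonzero.

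Since there are no loops, $E^T=0$. So the fixed points of $Y,\ddot Z,\dot Z,\mathcal Z$ are all the tuples of coordinate flags and subspaces, with $x=0$. We use the standard formulas

$$[N]=\sum_{z\in N^T}\frac{[z]}{\operatorname{eu}(T_zN)},\qquad
[y,y']\star[y'']=\delta_{y'y''}\operatorname{eu}(T_{y'}Y)\,[y],\tag{2}$$

where $N$ is an oriented invariant submanifold that is closed as a subset, and $y,y',y''\in Y^T$. The second formula identifies the convolution algebra $L(\ddot Z)$ with $\operatorname{End}_KL(Y)$.

Since $\mathcal Z$ need not be closed, we define

$$H^G_*(\mathcal Z)=\operatorname{im}\bigl(H^U_*(\overline{\mathcal Z})\to H^U_*(\dot Z)\bigr).$$

Proposition 3 shows that this is the group [MS] work with, namely the free $\Bbbk[X]$-module on their cells. It also shows that this is the ordinary equivariant Borel–Moore homology whenever $\mathcal Z$ is closed. As in [MS], a class of homological degree $p$ lying over $Y_{\mathbf i,\mathbf k}$ is given the degree

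$$2\dim_{\mathbb C}Y_{\mathbf i,\mathbf k}-p+\sum_ik_i(k_i-1).\tag{3}$$

Let $\iota$ be $\pi^*$, followed by push-forward to $\ddot Z$ and localisation.

Finally, consider the following closed submanifolds of $\mathcal Z$. In each of them $F'$ has type $\mathbf j$.

- $\Delta_{\mathbf j}$ is given by $W=0$ and $F=F'$.
- $\mathbb T_{r,\mathbf j}$ is given by $W=0$, $F\in\mathcal F_{s_r\mathbf j}$, and $F^p=F'^p$ for $p\ne r$.
- $\mathbf\Omega_{\mathbf j}$ is given by $F=F'$ and $W=F^1$.

**Theorem** (Maksimau–Stroppel).

(a) *The map $\iota:H^G_*(\mathcal Z)\to L(\ddot Z)$ is injective and its image is a subalgebra. The resulting algebra $H^G_*(\mathcal Z)$ is graded by (3).*

(b) *There is an isomorphism of graded algebras $\Phi:\mathrm{ER}\to H^G_*(\mathcal Z)$ with*

$$
\begin{aligned}
1_{\mathbf j}&\mapsto[\Delta_{\mathbf j}], &
X_r1_{\mathbf j}&\mapsto c_1(F^r/F^{r-1})\cap[\Delta_{\mathbf j}],\\
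\tau_01_{\mathbf j}&\mapsto[\mathbf\Omega_{\mathbf j}], &
\tau_r1_{\mathbf j}&\mapsto(-1)^{m_{j_rj_{r+1}}}[\mathbb T_{r,\mathbf j}].
\end{aligned}
$$

## 3. A closed model and its cells

Write $\alpha_W=p_W\alpha p_W$. Call $W$ *admissible* for $x=(\alpha,\beta)$ if

$$\alpha W\subset W\qquad\text{and}\qquad q:=\operatorname{Re}\langle\alpha_W,\beta_W\rangle\le0.$$

Let $Z\subset\dot Z$ be the closed set where $W$ is admissible for $x$. The inequality is modelled on the kernel of the Fourier–Sato transform [KS, §3.7].

We first recall the cells ("Gells") of [MS, §§6–7]. For $F\in\mathcal F_{\mathbf i}$ and $W\in\mathcal G$, let

$$\mu=\{b:F^b\cap W\ne F^{b-1}\cap W\}=\{b_1<\dots<b_k\}.$$

Let $f_a$ span $(F^a\cap W)\ominus(F^{a-1}\cap W)$ if $a\in\mu$, and $F^a\ominus F^{a-1}$ otherwise. Then $F$ is the flag of the basis $f_1,\dots,f_n$, and $(f_b)_{b\in\mu}$ is an orthogonal basis of $W$. For fixed $\mu$, the lines $\mathbb Cf_a$ depend smoothly and equivariantly on $(F,W)$.

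Let $u\in S_n$ be the sequence $b_k,\dots,b_1$ followed by the other indices in increasing order. Let $F^\sharp$ be the flag of $f_{u(1)},\dots,f_{u(n)}$. Its members are the spaces $W\ominus(F^r\cap W)$ and $W+F^r$.

For $v\in S_n$, let $O=O(\mathbf i,\mu,v)$ be the set of triples $(F,F',W)$ with the given $\mathbf i$ and $\mu$, and with $F'$ in position $v$ relative to $F^\sharp$. This means that some homogeneous basis $(f'_a)$ gives $F^\sharp$ when ordered by $u$, and gives $F'$ when ordered by $uv$. Put

$$
\begin{aligned}
J_0&=\{(a,b):a<b,\ b\text{ precedes }a\text{ in }u\}=\{(a,b):a<b,\ b\in\mu\},\\
J_1&=\{(a,b):a\text{ precedes }b\text{ in }u,\ b\text{ precedes }a\text{ in }uv\},
\end{aligned}
$$

and, with $J=J_0\sqcup J_1$,

$$d(\mathbf i,\mu,v)=\sum_{b\in\mu}(n_{i_b}-1)+\sum_{(a,b)\in J}m_{i_bi_a}.\tag{4}$$

Let $C=C(\mathbf i,\mu,v)$ and $Z_O$ be the parts of $\mathcal Z$ and $Z$ lying over $O$.

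**Lemma 1.** *The map $C\to\mathcal F_{\mathbf i}$ is a tower of smooth bundles whose fibres are complex affine spaces. The degree (3) of $[C]$ is $2d(\mathbf i,\mu,v)$.*

*Proof.* Given $F$, first $W$ and then $F'$ range over Schubert cells. Their dimensions add up to

$$\#\{(a,b)\in J:i_a=i_b\}-\sum_i\tbinom{k_i}2.\tag{5}$$

Let $Y_{F,W}$ be the fibre of $Y$ over $(F,W)$. The linear map $x\mapsto\alpha$ sends it onto $E(F)+p_WE$. In particular $\alpha F^r\subset F^r+W$, so the conditions defining $\mathcal Z$ say exactly that $\alpha\in E(F^\sharp)$. The fibre of $C\to O$ is therefore the preimage in $Y_{F,W}$ of $E(F^\sharp)\cap E(F')$.

The space $E$ has a basis of matrix units $f_b\mapsto f_a$, one for each arrow $i_b\to i_a$. Those with $a<b$ or $a\in\mu$ span $E(F)+p_WE$. Those with $a$ before $b$ in $u$ span $E(F^\sharp)$. For $a>b$ both conditions say that $a\in\mu$. For $a<b$ the first always holds, and the second fails exactly on $J_0$. In the same way, using the basis $(f'_a)$, intersecting with $E(F')$ removes the units indexed by $J_1$.

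So the fibre of $C\to O$ has the constant codimension $\sum_Jh_{i_bi_a}$ in $Y_{F,W}$. It is cut out by smoothly varying linear equations, so $C\to O$ is a vector bundle. Half the degree of $[C]$ is this codimension, plus $\sum k_i(n_i-k_i)+\sum\binom{k_i}2$, minus (5). That is (4). ∎

**Lemma 2.** *The cell $C$ is a closed subset of $Z_O$, and push-forward $H_*(C)\to H_*(Z_O)$ is an isomorphism in $U$- and $T$-equivariant homology.*

*Proof.* Work in the set $P$ of points of $\dot Z$ over $O$ with $\alpha W\subset W$. The first component of $\phi_Wx$ preserves $F$ and $W$, and acts on $W$ as $\beta_W$. So $\beta_W$ is upper triangular in the orthogonal basis $(f_b)_{b\in\mu}$. Diagonal entries vanish because there are no loops.

Let $\gamma$ be the upper triangular part of $\alpha_W$. Then $q=\operatorname{Re}\langle\gamma,\beta_W\rangle$ and $C=\{\gamma=0\}$. Hence $C$ is a closed subset of $Z_O$.

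Extend $\gamma$ from $W$ to $\tilde\gamma\in E$ by setting $\tilde\gamma f_a=0$ for $a\notin\mu$. Then $\tilde\gamma$ preserves $F$ and has image in $W$. So $\beta\mapsto\beta+s\tilde\gamma$, for $s\in\mathbb R$, is an equivariant flow on $P$. It fixes $\gamma$ and adds $s|\gamma|^2$ to $q$. Therefore

$$Z_O\setminus C\;\cong\;\{\gamma\ne0,\ q=0\}\times(-\infty,0].$$

A product with a closed half-line has zero Borel–Moore homology. ∎

In particular $\overline{\mathcal Z}\subset Z$. Let $X_r$ act on homology by $c_1(F^r/F^{r-1})$.

**Proposition 3.** *The $\Bbbk[X]$-module $H^U_*(Z)$ is free on the fundamental classes $[\overline C]$ of the cell closures, and it embeds in $L(Z)$. Push-forward identifies it with $H^G_*(\mathcal Z)$. If $\mathcal Z$ is closed, it is the ordinary equivariant Borel–Moore homology of $\mathcal Z$.*

*Proof.* For each $\mathbf i$, order the pairs $(\mu,v)$ lexicographically, using total orders that refine $\sum_{b\in\mu}b$ and the length of $v$. By the closure relations for Schubert cells, initial unions of the $Z_O$ are closed.

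By Lemmas 1 and 2 and Poincaré duality,

$$H^U_*(Z_O)=H^*_U(\mathcal F_{\mathbf i})\cap[C]=\Bbbk[X]\,[C].$$

This lies in even degrees, as does $H^T_*(Z_O)$. It embeds in $L(Z_O)$, because restriction to a fixed flag is injective on $\Bbbk[X]$. So the long exact sequences of the filtration break into short exact sequences. By induction, $H^U_*(Z)$ embeds in $L(Z)$ and is free on any lifts of the classes $[C]$. If $\mathcal Z$ is closed, the same filtration and the five lemma give the last claim.

It remains to lift $[C]$ to $\overline C$. Let $C_0\subset C$ be the part where $F^\sharp$ is a given coordinate flag of the appropriate type. On $C_0$ the space $W$ is fixed, and so are $p_W$ and the spaces $F^r\cap W$. The remaining conditions are complex algebraic. Thus $C=U\times_TC_0$ for a complex variety $C_0$. We take $[\overline C]$ to be the push-forward of the fundamental class under the proper map $U\times_T\overline{C_0}\to\overline C$, which is an isomorphism over $C$.

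Hence $H^U_*(\overline{\mathcal Z})\to H^U_*(Z)$ is onto. Also $H^U_*(Z)\to H^U_*(\dot Z)$ is injective, since $L(Z)=L(\dot Z)$. ∎

From now on we identify $H^G_*(\mathcal Z)$ with $H^U_*(Z)$.

## 4. The product

**Lemma 4.** *Suppose $W_1$ is admissible for $x$, and $W_2\perp W_1$ is admissible for $\phi_{W_1}x$. Then $W_1\oplus W_2$ is admissible for $x$.*

*Proof.* Write $\alpha,\beta$ in blocks for $V=W_1\oplus W_2\oplus(W_1\oplus W_2)^\perp$. The flip $\phi_{W_1}$ exchanges their first block rows. So the hypotheses read

$$
\begin{aligned}
\alpha_{21}=\alpha_{31}=0,&\qquad\operatorname{Re}\langle\alpha_{11},\beta_{11}\rangle\le0,\\
\beta_{12}=\alpha_{32}=0,&\qquad\operatorname{Re}\langle\alpha_{22},\beta_{22}\rangle\le0.
\end{aligned}
$$

Thus $\alpha$ preserves $W_1\oplus W_2$, and the pairing on that space is $\langle\alpha_{11},\beta_{11}\rangle+\langle\alpha_{22},\beta_{22}\rangle$. ∎

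The lemma says that the composite of the correspondences $\pi^{-1}(Z)$ and $Z$ lies in $Z$. So

$$a\cdot b=\pi^*a\star b$$

defines a product on $H^U_*(Z)$.

We compare it with the product in $L(\ddot Z)$ by a fixed point calculation, as in [MS, §9.5]. For $\nu\subset\{1,\dots,n\}$, let $W_\nu$ be the span of the $e_a$ with $a\in\nu$. The point classes $[\nu]$ form a basis of $\Lambda=L(\mathcal G)$. Put

$$[\nu][\lambda]=\prod_{a\in\nu,\ b\in\lambda}\zeta_{ab}\cdot[\nu\cup\lambda],$$

where $\zeta_{ab}$ is $-1$, $t_a-t_b$ or $1$ according as the colour of $e_a$ is less than, equal to or greater than that of $e_b$. This is a shuffle product with a sign twist, in the style of [KoS].

The product vanishes unless $\nu\cap\lambda=\emptyset$. It is associative, with unit $[\emptyset]$. Since $\zeta_{ab}=-\zeta_{ba}\neq0$ for $a\ne b$, it makes $\Lambda$ the exterior algebra over $K$ on the singletons $[1],\dots,[n]$.

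Using fixed points, identify

$$L(Y)=L(Y_0)\otimes\Lambda,\qquad L(Z)=\operatorname{End}_KL(Y_0)\otimes\Lambda.$$

**Lemma 5.** *The map $\iota:L(Z)\to\operatorname{End}_KL(Y)$ is the natural action of $\operatorname{End}_KL(Y_0)\otimes\Lambda$, with $\Lambda$ acting on itself by left multiplication.*

*Proof.* Let $\operatorname{eu}(\lambda,\nu)$ be the Euler class of the space of graded maps $W_\lambda\to W_\nu$. The fibre of $\pi$ over a fixed point $(F,F',W_\nu)$ is the Grassmannian of $W_\nu^\perp$. By (2),

$$\iota[F,F',W_\nu]=\sum_{\lambda\cap\nu=\emptyset}\pm\frac{[(F,W_{\lambda\cup\nu}),(F',W_\lambda)]}{\operatorname{eu}(\lambda,(\lambda\cup\nu)^c)},$$

where $\pm$ is the orientation sign. The Euler class of $Y$ at $(F',W_\lambda)$ is $\operatorname{eu}(T_{F'}Y_0)\operatorname{eu}(\lambda,\lambda^c)$. The claim now follows from (2) and

$$\pm\frac{\operatorname{eu}(\lambda,\lambda^c)}{\operatorname{eu}(\lambda,(\lambda\cup\nu)^c)}=\pm\operatorname{eu}(\lambda,\nu)=\prod_{a\in\nu,\ b\in\lambda}\zeta_{ab}.\qquad∎$$

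**Proof of (a).** By Lemma 5, $\iota$ is injective on $L(Z)$, which contains $H^U_*(Z)$. The same lemma gives $\iota(a)\star\iota(b)=\iota(c)$ for some $c\in L(Z)$. The component of $\iota(c)$ with $W'=0$ is $c$ itself, and likewise for $b$. Taking this component gives $c=\iota(a)\star b=a\cdot b$. So $\iota(H^U_*(Z))$ is a subalgebra.

For the grading, rewrite (3) as $2\dim Y_{\mathbf i,0}-p+\sigma(\mathbf k)$, where $\sigma(\mathbf k)=\sum k_i(2n_i-k_i-1)$. Let $a$ and $b$ have homological degrees $p$ and $p'$, and lie over $Y_{\mathbf i,\mathbf k}$ and $Y_{\mathbf j,\mathbf l}$. Pull-back adds $2\sum l_i(n_i-k_i-l_i)$, and convolution subtracts $2\dim Y_{\mathbf j,\mathbf l}$. So $a\cdot b$ has homological degree

$$p+p'-2\dim Y_{\mathbf j,0}-2\sum k_il_i.$$

Since $\sigma(\mathbf k+\mathbf l)=\sigma(\mathbf k)+\sigma(\mathbf l)-2\sum k_il_i$, degrees add. ∎

## 5. The generators

For $w\in S_n$, let $F_w$ be the flag of $e_{w(1)},\dots,e_{w(n)}$, and put $\varepsilon_w=\operatorname{eu}(T_{F_w}Y_0)$. Identify $L(Y)$ with the space of functions $\psi:S_n\to\Lambda$, by $\psi\leftrightarrow\sum_w\varepsilon_w^{-1}[F_w]\otimes\psi(w)$. Define operators

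$$(X_r\psi)(w)=t_{w(r)}\psi(w),\qquad(\theta_r\psi)(w)=[w(r)]\,\psi(w),\qquad(s_r\psi)(w)=\psi(ws_r).$$

Let $1_{\mathbf j}$ be the projection onto those $w$ for which $F_w$ has type $\mathbf j$. In this way $\mathcal R=\bigoplus_{\mathbf j}\Bbbk(X)1_{\mathbf j}$ acts on $L(Y)$. The $\theta_r$ commute with $\mathcal R$, anticommute with each other and square to zero. Conjugation by $S_n$ permutes the $X_r$, the $\theta_r$ and the $1_{\mathbf j}$ in the obvious way.

For a submanifold $N\subset Z$ as in (2), Lemma 5 gives

$$(\iota[N]\psi)(w)=\sum_{z=(F_w,F_{w'},W_\nu)\in N^T}\frac{\varepsilon_w}{\operatorname{eu}(T_zN)}\,[\nu]\,\psi(w').$$

We apply this to the classes in the theorem.

- $\Delta_{\mathbf j}$ is a copy of $Y_{\mathbf j,0}$. It acts as $1_{\mathbf j}$, and the Chern class acts as $X_r1_{\mathbf j}$.
- $\mathbf\Omega_{\mathbf j}$ is also a copy of $Y_{\mathbf j,0}$, because $p_{F^1}E\subset E(F)$. It acts as $\theta_11_{\mathbf j}$.
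- Suppose $j_r\ne j_{r+1}$. Then $\mathbb T_{r,\mathbf j}$ is the subbundle of $Y_{s_r\mathbf j,0}$ on which the maps $F^{r+1}/F^r\to F^r/F^{r-1}$ given by the arrows $j_r\to j_{r+1}$ vanish. It acts as $(X_r-X_{r+1})^{h_{j_rj_{r+1}}}s_r1_{\mathbf j}$.
- Suppose $j_r=j_{r+1}$. Then $\alpha$ is zero on $F^{r+1}/F^{r-1}$, so $\mathbb T_{r,\mathbf j}$ is a $\mathbb P^1$-bundle over $Y_{\mathbf j,0}$. The fibre has tangent weight $t_{w(r+1)}-t_{w(r)}$ at $F'=F_w$, and the opposite weight at $F_{ws_r}$. It acts as $(X_{r+1}-X_r)^{-1}(1-s_r)1_{\mathbf j}$.

These descriptions also show that the classes have the same degrees as the corresponding generators. The proposed images of the $\tau$'s are thus the operators

$$\tau_0=\theta_1,\qquad\tau_r1_{\mathbf j}=(X_{r+1}-X_r)^{m_{j_rj_{r+1}}}(s_r-\delta_{j_rj_{r+1}})1_{\mathbf j}.\tag{6}$$

For $r\ge1$ these are the formulas of the usual polynomial representation of the KLR algebra [KL, §2.3; R1, §3.2]. They satisfy the KLR relations in $\mathcal R\rtimes S_n$, and hence on $L(Y)$.

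Among the relations for $\tau_0$, only the second one in (1) needs a check. Write $\tau_1=A+Bs_1$ with $A,B\in\mathcal R$. By (6), $s_1(A)=-A$. We have $\theta_1\tau_1\theta_1=\theta_1\theta_2Bs_1$, and $s_1$ anticommutes with $\theta_1\theta_2$. Hence

$$\theta_1\tau_1\theta_1\tau_1+\tau_1\theta_1\tau_1\theta_1
=\theta_1\theta_2\bigl(Bs_1(A+Bs_1)+(A-Bs_1)Bs_1\bigr)=0.$$

Since $\iota$ is injective, $\Phi$ is a well-defined homomorphism of graded algebras.

## 6. Signed permutations

Let $B_n$ be the Coxeter group of signed permutations, written as sequences $(g(1),\dots,g(n))$. Right multiplication by $s_r$ exchanges entries $r$ and $r+1$, and right multiplication by $s_0$ negates the first entry. We use two standard facts [BB, §8.1 and Theorem 3.3.1].

- One has $\ell(gs_r)>\ell(g)$ exactly when $g(r)<g(r+1)$, where $g(0)=0$.
- Any two reduced words for an element are related by braid moves. Braid moves turn any non-reduced word into one with two equal adjacent letters.

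Given $\mu=\{b_1<\dots<b_k\}$ and $v\in S_n$, consider the word

$$(s_{b_1-1}\cdots s_1s_0)\cdots(s_{b_k-1}\cdots s_1s_0)\cdot(\text{a reduced word for }v).\tag{7}$$

It moves $b_1,\dots,b_k$ in turn to the front and negates them. This produces the increasing sequence that begins $-b_k,\dots,-b_1$, whose underlying permutation is $u$. The word then reorders this sequence by $v$. Every step raises the length, so (7) is reduced. Every $g\in B_n$ arises from exactly one pair $(\mu,v)$.

Let $D(\mathbf i,\mu,v)\in\mathrm{ER}$ be $1_{\mathbf i}$ times the word (7), with each $s_r$ replaced by $\tau_r$.

**Proposition 6.** *The elements $D(\mathbf i,\mu,v)$ form a basis of $\mathrm{ER}$ as a left $\Bbbk[X]$-module. Their degrees are $2d(\mathbf i,\mu,v)$, and $\Phi$ is injective.*

*Proof. Spanning.* Filter $\mathrm{ER}$ by the number of letters $\tau_0,\dots,\tau_{n-1}$. Modulo shorter words, the relations say that polynomials and idempotents can be moved to the left, that $\tau_r^2=0$, and that the braid relations of type $B_n$ hold up to sign. So, modulo shorter words, non-reduced words vanish and reduced words for the same element agree up to sign. By induction the $D(\mathbf i,\mu,v)$ span.

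*Degrees.* Read (7) from the left. Negating $b$ contributes $2(n_{i_b}-1)$. Moving $\pm b$ leftwards past $\pm a$ contributes $2m_{i_bi_a}$. Such a move occurs once for each $(a,b)\in J_0$, and then once for each $(a,b)\in J_1$. The total is twice (4).

*Independence.* For the element $g$ spelled by (7), define the operator

$$\langle g\rangle=\theta_{b_1}\cdots\theta_{b_k}\,uv.$$

The operators $1_{\mathbf i}\langle g\rangle$ are linearly independent over $\Bbbk(X)$. Indeed, if $F_w$ has type $\mathbf i$, then $(1_{\mathbf i}\langle g\rangle\psi)(w)$ is a nonzero multiple of $[w(\mu)]\,\psi(wuv)$. Taking $\psi$ to be a delta function with value $[\emptyset]$ separates first $uv$ and then $\mu$.

We have $\langle g\rangle s_r=\langle gs_r\rangle$ for $r\ge1$. Also $\langle g\rangle\theta_1$ equals $\pm\langle gs_0\rangle$ if $g(1)>0$, and $0$ otherwise. In a reduced word, $s_0$ is applied only when $g(1)>0$. By (6), each $\tau_r$ with $r\ge1$ acts as $A+Bs_r$ with $A\in\mathcal R$ and $B\in\mathcal R^\times$. Expanding (7) therefore gives

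$$\iota\Phi\bigl(D(\mathbf i,\mu,v)\bigr)\in\Bbbk(X)^\times1_{\mathbf i}\langle g\rangle+\sum_{\ell(g')<\ell(g)}\Bbbk(X)\,1_{\mathbf i}\langle g'\rangle.$$

So the spanning set has linearly independent images. It is therefore a basis, and $\Phi$ is injective. ∎

**Proof of (b).** By Lemma 1 and Propositions 3 and 6, both $\mathrm{ER}$ and $H^G_*(\mathcal Z)$ are free over $\Bbbk[X]$, with one generator of degree $2d(\mathbf i,\mu,v)$ for each triple $(\mathbf i,\mu,v)$. So they have the same finite dimension in every degree. The injective graded homomorphism $\Phi$ is therefore an isomorphism. ∎

## 7. Differences from the text of [MS]

Our $Y,\ddot Z,\dot Z,\mathcal Z$ are the spaces $\mathbf Y^\phi,\ddot{\mathrm Z}^\phi,\dot{\mathrm Z}^\phi,\dot{\mathcal Z}$ of [MS]. We depart from that text in three places.

**The homology of $\mathcal Z$.** Take the quiver $i\to j$ with $n_i=1$ and $n_j=2$, so that $E\cong V_j$. Fix $F$ of type $(j,i,j)$ and $F'$ of type $(j,j,i)$. Let $W=V_i\oplus\ell$ for a varying line $\ell\subset V_j$. The fibre of $\mathcal Z$ is

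$$\{\alpha\in\ell,\ \beta\perp\ell\}\quad\text{if }\ell\ne F^1,\qquad\qquad\{\alpha=0\}\quad\text{if }\ell=F^1.$$

The points with $\ell=F^1$, $0\ne\alpha\in\ell$ and $\beta=0$ lie in $\overline{\mathcal Z}\setminus\mathcal Z$, and they accumulate at a point of $\mathcal Z$. So $\mathcal Z$ is not locally compact, and its inclusion in $\dot Z$ is not proper. Any proof must therefore say what $H^G_*(\mathcal Z)$ and its push-forward mean.

The argument of [MS] uses a free module with one generator for each cell. By Proposition 3, the following three groups coincide: the free module on the cell closures, the classes on $\dot Z$ supported on $\overline{\mathcal Z}$, and the ordinary equivariant Borel–Moore homology of $Z$.

**The space $Y$.** In [MS, §§10.3–10.4], $Y$ is described both by the flip and by the inclusions $\alpha F^r\subset F^r+W$ and $\beta F^r\subset(F^r\cap W)+W^\perp$. The two descriptions agree over $T$-fixed pairs $(F,W)$. In the example above, however, the inclusions define a family of subspaces that is discontinuous at $\ell=F^1$. We use the flip, which gives the manifold that convolution requires.

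**Signs.** The orientation sign on the fibres of $\pi$ does not appear in [MS]. Without it, $\zeta_{ab}=1$ for different colours, and floating dots of different colours would commute instead of anticommuting.

Also, [MS] give the crossing the sign $(-1)^{\delta_{j_rj_{r+1}}}$. By §5, that is the correct sign if $Q_{ij}(y,z)$ is replaced by $Q_{ij}(z,y)$. The two algebras are isomorphic, by rescaling $\tau_r1_{\mathbf j}$ by $(-1)^{h_{j_rj_{r+1}}}$.

## Appendix. The diagrammatic definition

This appendix is not needed above. It shows that taking (1) as the definition conceals no use of the basis theorem of [NV].

The diagrammatic algebra $\mathrm{ER}'$ adds to the KLR algebra elements $\Omega^a_{r,j}$, for $0\le r\le n$, $j\in I$ and $a\ge0$. They anticommute, square to zero and vanish for $r=0$. They commute with polynomials, with idempotents, and with the crossings $\tau_p$ for $p\ne r$.

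Following [MS, §9.6], we encode $a$ by a variable $\xi$. Put $\Omega_r[(-\xi)^a]=\Omega^a_{r,j}$ and extend $\Bbbk[X]$-linearly. For $f\in\Bbbk[\xi]$ and $Q=Q_{i_rj}$, the remaining relations are the following, each multiplied on the right by $1_{\mathbf i}$:

$$\Omega_r[(X_r-\xi)f]=\Omega_{r-1}[f]\qquad(i_r=j),\tag{A1}$$

$$\Omega_r[f]=\Omega_{r-1}[Q(X_r,\xi)f]\qquad(i_r\ne j),\tag{A2}$$

$$\tau_r\Omega_r[f]\tau_r=\Omega_{r+1}[f]+\Omega_{r-1}\Bigl[\tfrac{Q(X_r,X_{r+1})-Q(X_r,\xi)}{X_{r+1}-\xi}f\Bigr]\qquad(i_r\ne j=i_{r+1}).\tag{A3}$$

If $i_r=i_{r+1}=j$, then (A1) and $\tau_rX_{r+1}\tau_r=-\tau_r$ give

$$\tau_r\Omega_r[f]\tau_r=-\tau_r\Omega_{r+1}[f].\tag{A4}$$

Sending $\tau_01_{\mathbf i}$ to $\Omega^0_{1,i_1}1_{\mathbf i}$ defines a homomorphism $\mathrm{ER}\to\mathrm{ER}'$. Indeed, if $i_1\ne i_2$, the second relation in (1) follows from (A3). If $i_1=i_2=j$, it follows from (A4), because $\Omega^0_{1,j}\Omega^0_{2,j}=\Omega^1_{2,j}\Omega^0_{2,j}$ commutes with $\tau_1$.

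This homomorphism is onto, by induction on $r$. Relations (A1) and (A2) handle $r=1$. For the inductive step, use (A2) if $i_{r+1}\ne j$, and (A3) if $i_r\ne j=i_{r+1}$. In the remaining case, use (A4) and $1=X_r\tau_r-\tau_rX_{r+1}$.

It is injective because the faithful action (6) extends to $\mathrm{ER}'$, by

$$\Omega_r[f]1_{\mathbf i}=\sum_{p\le r,\ i_p=j}f(X_p)\,
\frac{\prod_{b\le r,\ i_b\ne j}Q_{i_bj}(X_b,X_p)}{\prod_{b\le r,\ b\ne p,\ i_b=j}(X_b-X_p)}\;\theta_p1_{\mathbf i}.$$

These operators are linear in the $\theta_p$, so they anticommute and square to zero. They commute with $\mathcal R$ and with $s_p$ for $p\ne r$. Relations (A1)–(A3) hold for the coefficient of each $\theta_p$ separately. For (A3), note that its left side is $Q(X_r,X_{r+1})\,s_r\Omega_r[f]s_r1_{\mathbf i}$. Hence $\mathrm{ER}\cong\mathrm{ER}'$.

## References

- [AB] M. Atiyah, R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984).
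- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- [KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
- [KoS] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [M] R. Maksimau, *Canonical basis, KLR-algebras and parity sheaves*, arXiv:1301.6261.
- [MS] R. Maksimau, C. Stroppel, *Geometric categorifications of Verma modules: Grassmannian Quiver Hecke algebras*, arXiv:2405.20262.
- [NV] G. Naisse, P. Vaz, *2-Verma modules*, arXiv:1710.06293.
- [R1] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.
- [R2] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012).
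- [VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. reine angew. Math. 659 (2011).
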